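\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\ov{\overline}
\def\B{{\cal B}}
\def\ep{\epsilon}

\begin{document}

\title{Hadronic decays of charmed mesons into a tensor meson and a pion\\ from semileptonic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the factorizable tree amplitude of $D\to T\pi$ decays, where $T$ is a tensor meson, without a model for the size of the $D\to T$ form factors and without the narrow width approximation. Under three mild conditions on form-factor ratios and slopes we prove that $\B_{\rm tree}\le 12\,|a_1|^2\,\B(D\to Te^+\nu_e)$ for any width and line shape. With a Breit-Wigner line shape, the recent BESIII observation of $D^0\to K_2^*(1430)^-\ell^+\nu_\ell$ gives $A_0^{DK_2^*}(0)=0.93\pm0.20$. This disfavors the light-cone sum rule value 1.43, which hadronic data had appeared to prefer. The tree amplitude alone then yields $\B(D^+\to\ov K_2^{*0}\pi^+\to K^-\pi^+\pi^+)=(2.8\pm1.3)\times10^{-4}$, in agreement with the measured $(2.3\pm0.7)\times10^{-4}$. The $D^0\to\ov K_2^*\pi$ data call for a $W$-exchange amplitude about 1.5 to 3.5 times the tree amplitude. Of the two $D^+$ rates previously found to conflict, $\ov K_2^{*0}\pi^+$ is therefore as expected and $f_2\pi^+$ is anomalous.
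\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the decays $D\to T\pi$, where $T$ is a meson with $J^P=2^+$, and with the three-body decays in which they are observed. Earlier studies~\cite{ChengTP,ChengSAT,Momeni,CCZ} took the $D\to T$ form factors from models. The most complete one, by Cheng, Chiang and Zhang~\cite{CCZ}, compared a covariant light-front quark model (CLFQM$_b$)~\cite{Chen} with light-cone sum rules (LCSR)~\cite{Momeni}. It found that LCSR describes the hadronic data better and that finite-width corrections are sizable. It also concluded that the data were too few to fix the topological amplitudes, and that the rates of $D^+\to f_2\pi^+$ and $D^+\to\ov K_2^{*0}\pi^+$ conflict with each other.

Hadronic rates alone cannot separate a large form factor from a large weak annihilation amplitude. The two models differ by a factor of four in the tree rate of $D^0\to K_2^{*-}\pi^+$. Moreover, the LCSR prediction exceeds the measurement more than fivefold in $D^+\to\ov K_2^{*0}\pi^+\to K^-\pi^+\pi^+$, where annihilation is absent.

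Independent information is now available, since BESIII has observed the $K_2^*(1430)$ in semileptonic $D^0$ decays~\cite{BES1,BES2}. The idea of testing factorization against semileptonic decays is due to Bjorken~\cite{Bjorken}. It was applied to the $S$ and $P$ waves of $D^+\to K^-\pi^+\pi^+$ in Ref.~\cite{EMS}. Factorization beyond the narrow width approximation (NWA) was studied for $B$ decays in Refs.~\cite{HVV,CCC}.

Bjorken's test needs the semileptonic spectrum at $q^2=m_\pi^2$. For the $D$ wave only one rate is known, integrated over both $q^2$ and the $K\pi$ mass. We show that this number is enough to bound the tree rate for every line shape, and to determine it with little sensitivity to the resonance tail. To our knowledge, neither the bound nor a determination of $A_0^{DK_2^*}$ from semileptonic data has been given before.

Section~\ref{sec:status} collects the data. Form factors and our assumptions about them are given in Sec.~\ref{sec:ff}, and the topological amplitudes in Sec.~\ref{sec:diag}. The bound is derived in Sec.~\ref{sec:fac}. Section~\ref{sec:width} treats the $K_2^*$ line shape, Sec.~\ref{sec:results} presents the results, and Sec.~\ref{sec:concl} concludes. All numbers follow by elementary arithmetic from the formulas and tables shown.

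\section{Experimental status \label{sec:status}}

The $D$-wave fraction of $D^0\to K^-\pi^0e^+\nu_e$ is $(0.16\pm0.05\pm0.02)\%$, out of a branching fraction of $7.878\times10^{-3}$~\cite{BES1}. In $D^0\to\ov K^0\pi^-\ell^+\nu_\ell$ it is $(0.092\pm0.028\pm0.018)\%$~\cite{BES2}. We apply the latter to the electron mode, whose branching fraction is $1.444\%$~\cite{BES3}. Both results are converted to a sum over $K\pi$ charge states in Table~\ref{tab:data}. Their weighted average has $\chi^2=1.4$. After scaling the error by 1.2, it is
\begin{equation}\label{eq:Bsl}
\B_{\rm sl}\equiv\B(D^0\to K_2^{*-}e^+\nu_e;\,K_2^{*-}\to\ov K\pi)=(2.4\pm0.8)\times10^{-5}.
\end{equation}

Table~\ref{tab:data} also lists the three $D\to\ov K_2^*\pi$ modes. The last one was not included in Ref.~\cite{CCZ}. It follows from the fit fraction $(1.6\pm0.3\pm0.2)\%$ and $\B(D^0\to K_S\pi^0\pi^0)=1.026\%$~\cite{BES4}.

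\begin{table}[t]
\caption{Product branching fractions involving $K_2^*(1430)$. The last column is summed over $K\pi$ charge states by isospin. Doubly Cabibbo-suppressed contributions to $K_S$ production are neglected.}
\label{tab:data}
\begin{ruledtabular}
\begin{tabular}{lcc}
Decay & Measured & All $K\pi$ \\ \hline
$D^0\to K_2^{*-}e^+\nu_e;\ K_2^{*-}\to K^-\pi^0$~\cite{BES1} & $(1.27\pm0.44)\times10^{-5}$ & $(3.80\pm1.32)\times10^{-5}$\\
$D^0\to K_2^{*-}e^+\nu_e;\ K_2^{*-}\to \ov K^0\pi^-$~\cite{BES2,BES3} & $(1.33\pm0.48)\times10^{-5}$ & $(1.99\pm0.72)\times10^{-5}$\\ \hline
$D^+\to\ov K_2^{*0}\pi^+;\ \ov K_2^{*0}\to K^-\pi^+$~\cite{PDG,CCZ} & $(2.3\pm0.7)\times10^{-4}$ & $(3.45\pm1.05)\times10^{-4}$\\
$D^0\to K_2^{*-}\pi^+;\ K_2^{*-}\to K_S\pi^-$~\cite{PDG,CCZ} & $(3.4^{+1.9}_{-1.0})\times10^{-4}$ & $(10.2^{+5.7}_{-3.0})\times10^{-4}$\\
$D^0\to\ov K_2^{*0}\pi^0;\ \ov K_2^{*0}\to K_S\pi^0$~\cite{BES4} & $(1.64\pm0.37)\times10^{-4}$ & $(9.85\pm2.2)\times10^{-4}$\\
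\end{tabular}
\end{ruledtabular}
\end{table}

We use $f_\pi=130.2$ MeV, $|V_{ud}|=0.9737$, $|V_{cs}|=0.9735$, $|V_{cd}|=0.225$ and $\B(K_2^*\to K\pi)=0.499$. The $D^0$, $D^+$ and $D_s^+$ lifetimes are 410.3, 1033 and 501.2 fs~\cite{PDG}.

\section{Form factors of tensor mesons \label{sec:ff}}

Let $X$ be a pair of pseudoscalar mesons in a $D$ wave, with momentum $p_X$ and invariant mass $m$. We write $M=m_D$, $q=p_D-p_X$, and
\begin{equation}
\Delta=M-m,\qquad \Sigma=M+m,\qquad \ep=\Delta/\Sigma .
\end{equation}
At fixed $m$ the system $X$ transforms as a $2^+$ particle, whether or not it resonates. The usual decomposition~\cite{Wang,CCZ} therefore applies:
\begin{align}
\langle X|V_\mu|D\rangle&=\frac{2V}{\Sigma}\,\varepsilon_{\mu\nu\alpha\beta}\,e^{*\nu}p_D^\alpha p_X^\beta,\nonumber\\
\langle X|A_\mu|D\rangle&=2imA_0\frac{e^*\!\cdot q}{q^2}q_\mu
+i\Sigma A_1\Big[e^*_\mu-\frac{e^*\!\cdot q}{q^2}q_\mu\Big]
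-iA_2\frac{e^*\!\cdot q}{\Sigma}\Big[(p_D+p_X)_\mu-\frac{\Delta\Sigma}{q^2}q_\mu\Big].
\label{eq:FF}
\end{align}
Here $e^\mu=\varepsilon^{\mu\nu}p_{D\nu}/M$, and $\varepsilon^{\mu\nu}$ is the polarization tensor. The form factors are complex functions of $q^2$ and $m$, and they contain the line shape. We normalize the states so that the rate formulas for a stable particle give $d\Gamma/dm$.

The absence of a pole at $q^2=0$ requires $2mA_0(0)=\Sigma A_1(0)-\Delta A_2(0)$. Hence
\begin{equation}\label{eq:sigma}
\frac{\Sigma A_1(0)}{2mA_0(0)}=1+\sigma,\qquad \sigma\equiv\frac{\Delta}{2m}\,\frac{A_2(0)}{A_0(0)} .
\end{equation}
At the $K_2^*$ mass $\Delta/2m=0.15$ and $q^2\le\Delta^2=0.19$ GeV$^2$. Both $A_2$ and the form-factor slopes thus have a small effect, and this is what makes an integrated rate informative.

We impose three conditions at each $m$:
\begin{enumerate}
\item[(i)] $A_{1,2}(q^2)=A_{1,2}(0)\,\phi(q^2)$, with $|\phi|\ge1$ for $0\le q^2\le\Delta^2$.
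\item[(ii)] ${\rm Re}\,\sigma\ge0$.
\item[(iii)] $\zeta\equiv|A_0(m_\pi^2)/A_0(0)|^2\le1.025$.
\end{enumerate}
Condition (i) holds for the pole form used in the experimental fit~\cite{BES1}. Condition (iii) allows even a double pole at $m_D^2$; a single pole gives $\zeta=1.01$. As for (ii), the quark-model values $k=0.71$ and $b_+=-0.060$ GeV$^{-2}$ of Ref.~\cite{ChengTP} correspond to $A_2/A_0=0.9$. The measured $D\to K^*$ form factors~\cite{BES1} give 0.7 for the analogous ratio.

We show below how the bound changes if (i) or (ii) is relaxed. It requires no assumption about $V$, or about the size and $m$ dependence of $A_0(0)$.

\section{Diagrammatic approach \label{sec:diag}}

In the notation of Refs.~\cite{ChengSAT,CCZ}, and omitting the common CKM factor,
\begin{align}
A(D^+\to\ov K_2^{*0}\pi^+)&=T+C',\nonumber\\
A(D^0\to K_2^{*-}\pi^+)&=T+E',\label{eq:topo}\\
\sqrt2\,A(D^0\to\ov K_2^{*0}\pi^0)&=C'-E'.\nonumber
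\end{align}
Here $T$ is external $W$ emission of the pion, which we call the tree amplitude. The amplitude $C'$ is internal $W$ emission of the tensor meson, and $E'$ is $W$ exchange. The first line is the sum of the other two, as isospin requires.

The three rates are unchanged under $T\to T+z$, $C'\to C'-z$, $E'\to E'-z$ for any complex $z$. They cannot determine $|T|$, however well they are measured, so this quantity must come from elsewhere.

We take $T$ to be factorizable, with its QCD corrections contained in a coefficient $a_1$ that does not depend on $m$. For numerical estimates we use $|a_1|=1.2\pm0.1$. This range runs from about the naive value $c_1+c_2/3$ to the value 1.32 found for $K_2^*\pi$ in Ref.~\cite{CCZ}. The amplitudes $C'$ and $E'$ are left free.

\section{Factorization approach \label{sec:fac}}

\subsection{Hadronic and semileptonic rates}

Let $t=q^2/\Delta^2$. The momentum of $X$ in the $D$ rest frame is
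\begin{equation}
p=p_0\sqrt{L(t)},\qquad p_0=\frac{\Delta\Sigma}{2M},\qquad L(t)=(1-t)(1-\ep^2t).
\end{equation}
For helicities $0$, $\pm1$ and $\pm2$, the vector $e^\mu$ equals a spin-one polarization vector times $\sqrt{2/3}\,p/m$, $\sqrt{1/2}\,p/m$ and $0$, respectively.

Contracting Eq.~(\ref{eq:FF}) with $f_\pi q^\mu$ gives, up to a phase and in units of $G_FV_{cq}^*V_{ud}/\sqrt2$,
\begin{equation}
T=2\sqrt{\tfrac23}\,a_1f_\pi\frac Mm\,p^2A_0(m_\pi^2).
\end{equation}
With the phase-space factor $p/(8\pi M^2)$, the tree rate is
\begin{equation}\label{eq:had}
\frac{d\Gamma_{\rm tree}}{dm}=c\,|a_1|^2\zeta\,N(m)\,\Phi_\pi(m),
\end{equation}
where
\begin{equation}\label{eq:N}
N(m)=\frac{G_F^2|V_{cq}|^2}{36\pi^3}\frac{p_0^5}{m^2}|A_0(0)|^2,\qquad
\Phi_\pi=\Big[\Big(1-\frac{m_\pi^2}{\Delta^2}\Big)\Big(1-\frac{m_\pi^2}{\Sigma^2}\Big)\Big]^{5/2},
\end{equation}
and $c=6\pi^2f_\pi^2|V_{ud}|^2=0.952$ GeV$^2$. It is understood that $\Phi_\pi=0$ for $\Delta<m_\pi$.

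For a massless lepton the semileptonic rate is~\cite{Wang}
\begin{equation}
\frac{d^2\Gamma_{\rm sl}}{dm\,dq^2}=\frac{G_F^2|V_{cq}|^2\,p\,q^2}{96\pi^3M^2}\left(|H_0|^2+|H_+|^2+|H_-|^2\right),
\end{equation}
with
\begin{align}
H_0&=\sqrt{\frac23}\,\frac{p}{2m^2\sqrt{q^2}}\Big[(\Delta\Sigma-q^2)\Sigma A_1-\frac{4M^2p^2}{\Sigma}A_2\Big],\nonumber\\
H_\pm&=\frac{p}{\sqrt2\,m}\Big[\Sigma A_1\mp\frac{2Mp}{\Sigma}V\Big].
\end{align}
We insert $\Delta\Sigma-q^2=\Delta\Sigma(1-\ep t)$, $4M^2p^2=\Delta^2\Sigma^2L$ and $2m=\Sigma(1-\ep)$. Equation~(\ref{eq:sigma}) and condition (i) then give
\begin{equation}\label{eq:sl}
\frac{d\Gamma_{\rm sl}}{dm}=N(m)\,\Delta^2 I,
\end{equation}
where
\begin{equation}\label{eq:I}
I=\int_0^1\!dt\,L^{3/2}\left\{|\phi|^2\Big[|1-\ep t+\sigma u|^2+\kappa t\,|1+\sigma|^2\Big]+\frac32\ep^2tL\left|\frac{V(q^2)}{A_0(0)}\right|^2\right\},
\end{equation}
with $u=1-\ep t-L$ and $\kappa=\frac32(1-\ep)^2$.

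The function $N(m)$ carries the form-factor normalization and the line shape. Eliminating it between Eqs.~(\ref{eq:had}) and (\ref{eq:sl}), we obtain
\begin{equation}\label{eq:master}
\Gamma_{\rm tree}=c\,|a_1|^2\int dm\,\frac{\zeta\,\Phi_\pi}{\Delta^2I}\,\frac{d\Gamma_{\rm sl}}{dm}.
\end{equation}
No expansion in the width has been made.

\subsection{Bounds on the tree contribution}

We first bound $I$. For $\phi=1$ and $V=0$, Eq.~(\ref{eq:I}) reduces to
\begin{equation}
Q(\sigma)=I_0+2I_1\,{\rm Re}\,\sigma+I_2|\sigma|^2,\qquad
I_j=\int_0^1dt\,L^{3/2}\left[(1-\ep t)^{2-j}u^j+\kappa t\right].
\end{equation}
We claim that
\begin{equation}\label{eq:order}
0\le I_2\le I_1\le\tfrac12I_0\qquad(0\le\ep\le1).
\end{equation}
Since $0\le L\le1-t\le1-\ep t$, we have $0\le u\le1-\ep t$. This proves the first two inequalities.

For the third we use the identity $(1-\ep t)^2=L+(1-\ep)^2t$, which gives
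\begin{align}
I_0&=\int_0^1dt\,\Big[L^{5/2}+\tfrac52(1-\ep)^2\,tL^{3/2}\Big],\label{eq:I0}\\
I_0-2I_1&=\int_0^1dt\,\Big[(1-2\ep t)L^{5/2}-\tfrac52(1-\ep)^2\,tL^{3/2}\Big].
\end{align}
The inequalities $1-r\ep^2t\le(1-\ep^2t)^r\le1$, valid for $r\ge1$, reduce these integrals to beta functions:
\begin{equation}\label{eq:beta}
\int_0^1\! L^{5/2}dt\ge\frac27\Big(1-\frac59\ep^2\Big),\quad
\int_0^1\! tL^{5/2}dt\le\frac4{63},\quad
\frac4{35}\Big(1-\frac23\ep^2\Big)\le\int_0^1\! tL^{3/2}dt\le\frac4{35}.
\end{equation}
Therefore
\begin{equation}
I_0-2I_1\ge\frac27\Big[1-\frac59\ep^2-\frac49\ep-(1-\ep)^2\Big]=\frac49\,\ep(1-\ep)\ge0,
\end{equation}
which completes the proof of Eq.~(\ref{eq:order}).

Every term in Eq.~(\ref{eq:I}) is nonnegative. Conditions (i) and (ii), together with Eqs.~(\ref{eq:order}) and (\ref{eq:beta}), thus give
\begin{equation}\label{eq:twosided}
I_0\ \le\ I\ \le\ I_0\Big(1+|\sigma|+\frac12|\sigma|^2\Big)\max|\phi|^2+\frac{2\ep^2}{21}\max\left|\frac{V}{A_0(0)}\right|^2 .
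\end{equation}
Equations~(\ref{eq:I0}) and (\ref{eq:beta}) also give
\begin{equation}\label{eq:Ilow}
I_0\ge\underline I(\ep)\equiv\frac27\Big[1-\frac59\ep^2+(1-\ep)^2\Big(1-\frac23\ep^2\Big)\Big],
\end{equation}
and $\underline I$ decreases with $\ep$ on $[0,1]$.

We can now bound the kernel of Eq.~(\ref{eq:master}) uniformly in $m$:
\begin{equation}
\frac{\Phi_\pi}{\Delta^2I}\le\frac{g(\Delta)}{\underline I(\ep)},\qquad g(\Delta)=\frac1{\Delta^2}\Big(1-\frac{m_\pi^2}{\Delta^2}\Big)^{5/2}.
\end{equation}
The function $g$ has a single maximum, at $\Delta=\sqrt{7/2}\,m_\pi=0.26$ GeV, where it equals $\frac27(\frac57)^{5/2}m_\pi^{-2}<6.33$ GeV$^{-2}$. Since $\ep=\Delta/(2M-\Delta)$, the least favorable case is the lightest charmed meson, with $M=1.8648$ GeV. We divide the range of $\Delta$ into four intervals and take the largest $g$ and the smallest $\underline I$ on each:
\begin{center}
\begin{tabular}{l|cccc}
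$\Delta$ (GeV) & ~$[m_\pi,0.33]$~ & ~$[0.33,0.6]$~ & ~$[0.6,1]$~ & ~$[1,M]$~\\ \hline
$g$ (GeV$^{-2}$), at most & 6.33 & 5.62 & 2.78 & 1\\
$\underline I$, at least & 0.515 & 0.461 & 0.368 & $8/63$\\
$g/\underline I$ (GeV$^{-2}$), at most & 12.3 & 12.2 & 7.6 & 7.9
\end{tabular}
\end{center}
With condition (iii), Eq.~(\ref{eq:master}) becomes
\begin{equation}\label{eq:bound}
\boxed{\ \B_{\rm tree}(D\to X\pi^+)\le12\,|a_1|^2\,\B(D\to Xe^+\nu_e)\ }
\end{equation}
This holds for $D^0$, $D^+$ and $D_s^+$, for any line shape, and in any window of $m$. The constant cannot be lowered by more than about 3\%. Indeed, a narrow state at $m=1.6$ GeV with $\sigma=V=0$ and $\phi=1$ has $\Phi_\pi/(\Delta^2I)=11.9$ GeV$^{-2}$.

The bound is stable against violations of (i) and (ii). If (ii) fails, Eq.~(\ref{eq:order}) still gives $I\ge(1-|\sigma|)I_0$, so the constant is divided by $1-\max|\sigma|$ as long as this is positive. If $A_2$ carries an extra factor $1+\rho(q^2)$, the triangle inequality in Eq.~(\ref{eq:I}) and $\int_0^1L^{7/2}dt\le2/9$ show that $\sqrt I$ changes by at most $\sqrt{2/9}\,|\sigma|\max|\phi\rho|$. This is about 1\% of $\sqrt I$ for $|\sigma|=0.3$ and $|\rho|\le0.05$.

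The quantity $\B_{\rm tree}$ refers to one assignment of the bachelor pion. If $X$ contains an identical pion, the interference of the two assignments multiplies the rate by a factor $\xi$, with $0\le\xi\le2$ by the Schwarz inequality. We have not calculated $\xi$. In Ref.~\cite{CCZ} the ratio of three-body to two-body rates is 0.38--0.43 for $D^+\to K^-\pi^+\pi^+$, against 0.35 for $D^0\to\ov K^0\pi^-\pi^+$, which has no identical particles. On this basis we set $\xi=1.0\pm0.2$ for $K^-\pi^+\pi^+$ and $K_S\pi^0\pi^0$.

\section{Finite width effects \label{sec:width}}

To pass from a bound to a value we need a line shape. We take
\begin{equation}
|A_0(0)|^2=\B(K_2^*\to K\pi)\,\big[A_0^{DK_2^*}(0)\big]^2\Big(\frac m{m_0}\Big)^n w(m),
\end{equation}
with
\begin{equation}
w(m)=\frac{2m}{\pi}\frac{m_0\Gamma(m)}{(m^2-m_0^2)^2+m_0^2\Gamma^2(m)},\qquad
\Gamma(m)=\Gamma_0\Big(\frac{p^*}{p_0^*}\Big)^5\frac{m_0}m\,\frac{9+3y_0+y_0^2}{9+3y+y^2}.
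\end{equation}
Here $p^*$ is the $K\pi$ breakup momentum and $y=(r_{\rm BW}p^*)^2$; their values at $m=m_0$ are $p_0^*$ and $y_0$. We use $m_0=1.4273$ GeV, $\Gamma_0=0.100$ GeV, $m_K=0.4976$ GeV, $m_\pi=0.1396$ GeV and $r_{\rm BW}=3.4$ GeV$^{-1}$~\cite{PDG,BES1}.

The exponent $n$ describes the unknown mass dependence of the production vertex. The choice $n=0$ makes the form factor independent of $m$, while $n=4$ compensates the explicit $1/m^2$ in $H_0$. We take $n=2\pm2$.

Define $\Phi_e=\Delta^2I_0$ and
\begin{equation}\label{eq:J}
J_{\pi,e}=\int dm\,\Big(\frac m{m_0}\Big)^{n-2}W(m)\,\Phi_{\pi,e}(m),\qquad
W(m)=w(m)\Big(\frac{M^2-m^2}{M^2-m_0^2}\Big)^5 .
\end{equation}
Expanding Eq.~(\ref{eq:I0}) gives
\begin{equation}
I_0=\underline I(\ep)+\frac27\Big[\frac5{33}+\frac{(1-\ep)^2}{11}\Big]\ep^4+O(\ep^6).
\end{equation}
The integrands are listed in Table~\ref{tab:grid}. The trapezoidal rule with this step has a relative error of order $2\exp[-\pi\Gamma_0/(0.05\ {\rm GeV})]=0.4\%$, set by the resonance pole. The sums are given in Table~\ref{tab:eta}, together with the finite-width factors $\eta_{\pi,e}=\Phi_{\pi,e}(m_0)/J_{\pi,e}$, defined as in Refs.~\cite{CCC,CCZ}.

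\begin{table}[t]
\caption{Integrands of Eq.~(\ref{eq:J}) for $D^0\to K_2^{*-}$, in GeV units. At $m=m_0$, $\Phi_\pi=0.761$ and $\Phi_e=0.0948$.}
\label{tab:grid}
\begin{ruledtabular}
\begin{tabular}{cccc|cccc}
$m$&$W$&$\Phi_\pi$&$\Phi_e$&$m$&$W$&$\Phi_\pi$&$\Phi_e$\\ \hline
0.70&0.003&0.957&0.446&1.20&1.023&0.889&0.198\\
0.75&0.015&0.954&0.424&1.25&1.393&0.872&0.173\\
0.80&0.040&0.951&0.401&1.30&2.050&0.850&0.150\\
0.85&0.081&0.947&0.377&1.35&3.479&0.822&0.127\\
0.90&0.142&0.942&0.352&1.40&6.425&0.786&0.106\\
0.95&0.222&0.937&0.327&1.45&4.142&0.737&0.086\\
1.00&0.322&0.931&0.301&1.50&0.967&0.670&0.068\\
1.05&0.443&0.923&0.275&1.55&0.238&0.576&0.051\\
1.10&0.591&0.914&0.249&1.60&0.063&0.441&0.037\\
1.15&0.775&0.903&0.223&1.65&0.015&0.253&0.025\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{Line-shape integrals and finite-width factors for the hadronic and semileptonic decays.}
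\label{tab:eta}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$J_\pi$&$J_e$ (GeV$^2$)&$\eta_\pi$&$\eta_e$&$J_\pi/J_e$ (GeV$^{-2}$)\\ \hline
0&1.083&0.199&0.70&0.48&5.44\\
2&0.903&0.151&0.84&0.63&5.97\\
4&0.792&0.124&0.96&0.77&6.40\\
NWA&0.761&0.095&1&1&8.03\\
\end{tabular}
\end{ruledtabular}
\end{table}

The NWA is worse for the semileptonic decay than for the hadronic one, because the semileptonic rate grows roughly as $\Delta^7$ on the low-mass tail. Much of the tail dependence cancels in the ratio: $\eta_e$ varies by $\pm23\%$ over our range of $n$, but $J_\pi/J_e$ varies by only $\pm8\%$. The NWA overestimates this ratio by a third.

Finally, let $1+\delta$ be the average of $I/I_0$, weighted with the integrand of $J_e$. Equation~(\ref{eq:twosided}) gives $\delta\ge0$. We estimate its upper end at the mean mass of that integrand, 1.28 GeV, allowing $|A_2/A_0|\le1.2$ and $|V/A_0|\le2$. The factor in parentheses in Eq.~(\ref{eq:twosided}) is then at most 1.31, and the vector term adds 0.03. A pole at 2.5 GeV adds about 4\%, since the mean of $t$ is close to $1/3$. We therefore take $\delta=0.2\pm0.2$.

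The ranges of $n$ and $\delta$ are estimates of model dependence, whereas Eq.~(\ref{eq:bound}) needs neither. In varying them we hold the published fit fractions fixed. Those fractions were obtained with the experiments' own line shapes and form-factor ratios, and only a refit could remove that dependence.

\section{Results and discussion \label{sec:results}}

\subsection{The $D\to K_2^*$ form factor}

Equations~(\ref{eq:N}), (\ref{eq:sl}) and (\ref{eq:J}) give
\begin{equation}
\B_{\rm sl}=(3.04\times10^{-4}\ {\rm GeV}^{-2})\,\B(K_2^*\to K\pi)\,(1+\delta)\,J_e\,\big[A_0^{DK_2^*}(0)\big]^2 .
\end{equation}
From Eq.~(\ref{eq:Bsl}) we find
\begin{equation}\label{eq:A0}
A_0^{DK_2^*}(0)=0.93\pm0.15_{\rm exp}\pm0.11_n\pm0.08_\delta=0.93\pm0.20 .
\end{equation}
The model values compiled in Ref.~\cite{CCZ} are 0.27 (ISGW2), 0.68 (CLFQM$_b$), 1.01 (the light-front model with a heavy quark symmetry relation) and 1.43 (LCSR). Both light-front values are compatible with Eq.~(\ref{eq:A0}). The ISGW2 value is too small. The LCSR central value is high by 2.5 times our uncertainty, so it is disfavored but not excluded.

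As a check on the normalization, we insert $A_0=0.68$ and 1.43, with $|a_1|=1.32$ and $\zeta=1$, into the zero-width limit of Eq.~(\ref{eq:had}). This gives $\B(D^0\to K_2^{*-}\pi^+)=1.8\times10^{-4}$ and $7.8\times10^{-4}$, to be compared with $1.8\times10^{-4}$ and $7.7\times10^{-4}$ in Ref.~\cite{CCZ}.

The factor $\eta_e$ also matters for the semileptonic decay itself. Calculations for a stable $K_2^*$ should be compared with $\eta_e\B_{\rm sl}/0.499=(3.0\pm1.2)\times10^{-5}$, rather than with the NWA value $4.8\times10^{-5}$. This removes about half of the excess over the quark-model prediction $(1.26\pm0.14)\times10^{-5}$~\cite{GS}.

\subsection{The decays $D\to\ov K_2^*\pi$}

With $\zeta=1.01$, Eq.~(\ref{eq:master}) yields
\begin{equation}\label{eq:ratio}
\frac{\B_{\rm tree}}{\B_{\rm sl}}=\frac{c\,\zeta\,|a_1|^2}{1+\delta}\,\frac{J_\pi}{J_e}=6.9\pm1.7 .
\end{equation}
Thus $\B_{\rm tree}=(1.65\pm0.67)\times10^{-4}$ for the $D^0$, summed over $K\pi$ charge states. Isospin and the lifetime ratio give the entries of Table~\ref{tab:K2}. No hadronic $D\to T\pi$ rate has been used as input. The annihilation-free $D^+$ mode agrees with experiment, while the tree contribution to the $D^0$ mode is six times below the measured central value.

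\begin{table}[t]
\caption{Three-body branching fractions in units of $10^{-4}$. Our entries contain the tree amplitude only. The $D^+$ entries of Ref.~\cite{CCZ} also contain a QCD factorization estimate of $C'$. No column includes $W$ exchange in the prediction.}
\label{tab:K2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Decay&CLFQM$_b$~\cite{CCZ}&LCSR~\cite{CCZ}&This work&Experiment\\ \hline
$D^+\to\ov K_2^{*0}\pi^+;\ \ov K_2^{*0}\to K^-\pi^+$&4.2&13&$2.8\pm1.3$&$2.3\pm0.7$\\
$D^0\to K_2^{*-}\pi^+;\ K_2^{*-}\to\ov K^0\pi^-$&0.63&2.7&$1.1\pm0.4$&$6.8^{+3.8}_{-2.0}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now return to Eq.~(\ref{eq:topo}). We normalize each decay amplitude so that its square is the last column of Table~\ref{tab:data}, multiplied by $10^4\,\tau_{D^0}/\tau_D$. Including the uncertainty in $\xi$,
\begin{align}
|T|&=1.29\pm0.26,&|T+C'|&=1.17\pm0.21,\nonumber\\
|T+E'|&=3.2^{+0.8}_{-0.5},&|C'-E'|&=4.4\pm0.7 .
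\end{align}
The three hadronic amplitudes close the isospin triangle within errors, and the triangle is nearly flat. Dividing by $|T|$ gives
\begin{equation}\label{eq:amps}
\Big|1+\frac{C'}T\Big|=0.91\pm0.25,\qquad
\Big|1+\frac{E'}T\Big|=2.5^{+0.8}_{-0.6},\qquad
\Big|\frac{C'-E'}T\Big|=3.5\pm0.9 .
\end{equation}
At the central values, the second relation implies $1.5\le|E'/T|\le3.5$ for any $C'$ and any strong phase. Each end carries the error of that relation.

The first relation allows $C'=0$ but does not require it. If $C'$ is neglected, as in naive factorization, the system is fully determined:
\begin{equation}
|E'/T|=3.5\pm0.9,\qquad \cos\arg(E'/T)=-1.0^{+0.6}_{-0.0}\,.
\end{equation}

The dominance of the non-tree amplitudes does not rest on the line shape of Sec.~\ref{sec:width}. For $|a_1|\le1.3$, Eq.~(\ref{eq:bound}) alone gives $|T|^2\le4.9\pm1.6$, and hence $|C'-E'|/|T|\ge2.0\pm0.4$. The better agreement of LCSR with $D^0\to K_2^{*-}\pi^+$ can thus be understood as a large form factor standing in for the omitted $W$ exchange.

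\subsection{Decays into $f_2$, $f_2'$ and $a_2$}

Extending these results to the rest of the nonet requires flavor SU(3). The estimates in this subsection also use the NWA, and they are correspondingly rougher. We write
\begin{equation}\label{eq:red}
\Gamma(D\to T\pi)=\frac{G_F^2|V_{cq}V_{ud}|^2f_\pi^2}{6\pi}\,\frac{p^5}{m_T^2}\,|\hat A|^2
\end{equation}
and assume SU(3) for the reduced amplitudes $\hat A$. The reduced tree amplitude is $|\hat T|=|a_1|A_0=1.12\pm0.26$. Its contributions are shown in Table~\ref{tab:su3}. The decay $D_s^+\to f_2'(1525)\pi^+$ offers a test, because annihilation there is suppressed by the small $f_2$--$f_2'$ mixing angle $\theta$.

\begin{table}[t]
\caption{Tree contributions in the SU(3) limit, with $\theta=5.6^\circ$. Each has an uncertainty of about 45\%, not counting SU(3) breaking. The mixing angle and the data are those quoted in Ref.~\cite{CCZ}.}
\label{tab:su3}
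\begin{ruledtabular}
\begin{tabular}{lcccc}
Decay&Tree part of $\hat A$&$p$ (MeV)&$\B_{\rm tree}$&$\B_{\rm NWA}$\\ \hline
$D^+\to f_2\pi^+$&$\hat T\cos\theta/\sqrt2$&485&$9.5\times10^{-5}$&$(8.9\pm1.6)\times10^{-4}$\\
$D^0\to a_2^-\pi^+$&$\hat T$&451&$4.9\times10^{-5}$&$(2.0\pm3.9)\times10^{-4}$\\
$D_s^+\to f_2\pi^+$&$\hat T\sin\theta$&559&$3.3\times10^{-5}$&$(2.0\pm0.4)\times10^{-3}$\\
$D_s^+\to f_2'\pi^+$&$\hat T\cos\theta$&379&$3.5\times10^{-4}$&--\\
\end{tabular}
\end{ruledtabular}
\end{table}

Consider finally the conflict between the two $D^+$ modes. Without annihilation, Eq.~(\ref{eq:red}) gives $\B(D^+\to f_2\pi^+)/\B(D^+\to\ov K_2^{*0}\pi^+)=0.14$. This exceeds the estimate 0.025 from flavor factors alone~\cite{CCZ} because of the $D$-wave phase space, but it is still far below the measured $1.3\pm0.5$. Table~\ref{tab:K2} shows that the denominator has the size implied by semileptonic data. The excess therefore lies in $f_2\pi^+$.

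The $W$-annihilation amplitudes $A$ and $A'$ can supply part of it. They dominate $D_s^+\to f_2\pi^+$~\cite{ChengTP}, whose rate gives $|\hat A+\hat A'|=1.2\pm0.2$. The $\ov K_2^{*0}\pi^+$ rate gives $|\hat T+\hat C'|=1.1\pm0.2$. Neglecting the $s\bar s$ component of $f_2$, the $D^+\to f_2\pi^+$ rate requires $|\hat T+\hat C'+\hat A+\hat A'|=3.4\pm0.3$. Even with constructive interference, a factor of about 1.5 in amplitude remains, and we do not explain it.

The $D$ wave in $D^+\to\pi^+\pi^-e^+\nu_e$ can show whether the form factor is responsible. At the $f_2$ mass $\Phi_\pi/\Phi_e=5.3$ GeV$^{-2}$. The SU(3) tree amplitude then corresponds to a product branching fraction of about $0.9\times10^{-5}$, whereas a tree-dominated $D^+\to f_2\pi^+$ would need about $8\times10^{-5}$.

\section{Conclusions \label{sec:concl}}

We have fixed the tree amplitude of $D\to\ov K_2^*\pi$ from semileptonic data, keeping the full width of the resonance. The results are as follows.

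\begin{itemize}

\item Under conditions (i)--(iii), the factorizable tree rate obeys $\B_{\rm tree}\le12|a_1|^2\B_{\rm sl}$ for any form-factor normalization, width and line shape. The constant is within about 3\% of the best possible one.

\item The finite-width factor of the semileptonic decay is $\eta_e=0.48$--$0.77$. The ratio of hadronic to semileptonic rates varies by only $\pm8\%$ over the same line shapes.

\item The data give $A_0^{DK_2^*}(0)=0.93\pm0.20$. This is compatible with the light-front values and disfavors the LCSR value preferred earlier.

\item The tree amplitude gives $\B(D^+\to\ov K_2^{*0}\pi^+\to K^-\pi^+\pi^+)=(2.8\pm1.3)\times10^{-4}$, in agreement with experiment.

\item Knowledge of $|T|$ constrains the topological amplitudes, which the three hadronic rates alone cannot do. We find $|E'/T|$ between about 1.5 and 3.5. If $C'$ is small, $E'$ lies at the upper end and interferes destructively with $T$.

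\item The conflict among the $D^+$ rates is traced to $D^+\to f_2\pi^+$. Annihilation of the size seen in $D_s^+$ decay explains only part of this rate. A measurement of $D^+\to f_2e^+\nu_e$ would show whether the rest comes from the form factor.

\end{itemize}

\end{document}
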